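\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\HPP}{\mathsf{HPP}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\IS}{\mathsf{I}\Sigma}
\newcommand{\BS}{\mathsf{B}\Sigma}
\DeclareMathOperator{\Cod}{Cod}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}[thm]{Question}

\title{Reduction Games, Ramsey's Theorem for Pairs, and $\Sigma_2$-Bounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ko{\l}odziejczyk, Kowalik, and Yokoyama (2023) showed that, over the
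weak base theory $\RCA_0^*$, Ramsey's Theorem for triples turns
$\Sigma_1$-induction without set parameters into $\Sigma_2$-bounding.
They left open whether Ramsey's Theorem for pairs does the same. We
prove that it does not: $\RCA_0^* + \RT^2_2 + \IS_1 \nvdash \BS_2$.
One step parallels the compactness theorem for reduction games of
Dzhafarov, Hirschfeldt, and Reitzes (2022). We show that a derivation
of $\BS_2$ would yield a strategy that wins a game on finite binary
trees within a fixed number of moves, however tall the tree.

Solving this game gives a decidable criterion for an arbitrary
Ramsey-like statement to imply $\IS_1 \rightarrow \BS_2$. We also
isolate a Ramsey-type weakening of $\BS_2$ that does follow from
$\RT^2_2$, and use it to separate the first-order parts of $\RT^2_2$
and the Erd\H{o}s--Moser principle over $\RCA_0^* + \IS_1$.
\end{abstract}

\section{Introduction}

The first-order consequences of a theorem of second-order arithmetic
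tell us how much induction and bounding are hidden in it. What we find
depends on the base theory. The usual one is $\RCA_0$, but if we want
to track uses of $\Sigma^0_1$-induction as well, then the natural
choice is the system $\RCA_0^*$ of Simpson and Smith~\cite{SS}, which
has only $\Delta^0_0$-induction, together with the totality of
exponentiation. This system still proves $\BS^0_1$. Adding Weak
K\"onig's Lemma to it gives $\WKL_0^*$. (For background,
see~\cite{HP} and~\cite{Simpson}.)

Two conventions will matter throughout. ``Infinite'' means
``unbounded''. Schemes written with a superscript, such as $\IS^0_1$,
allow set parameters, while the first-order schemes $\IS_\ell$ and
$\BS_\ell$ allow only number parameters. So a model of
$\RCA_0^* + \IS_1$ need not be a model of $\RCA_0$.

Our main examples are the following principles, in which $n$, $k$, and
$j$ are standard positive integers.

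\begin{defn}
Write $[X]^n$ for the set of $n$-element subsets of $X$.
\begin{enumerate}
\item $\RT^n_k$: For each $f : [\mathbb N]^n \rightarrow k$ there is
an infinite $H$ that is \emph{homogeneous}, i.e., such that $f$ is
constant on $[H]^n$.

\item $\RT^n_{k,j}$: For each $f : [\mathbb N]^n \rightarrow k$ there
is an infinite $H$ such that $f$ takes at most $j$ values on $[H]^n$.

\item $\EM$: For each $f : [\mathbb N]^2 \rightarrow 2$ there is an
infinite $H$ that is \emph{transitive}, i.e., such that
$f(x,z) \in \{f(x,y),f(y,z)\}$ for all $x<y<z$ in $H$.
\end{enumerate}
\end{defn}

Over $\RCA_0$, the first-order part of $\RT^2_2$ is now understood.
Hirst~\cite{Hirst} showed that $\RT^2_2$ implies $\BS^0_2$, and
Hwang~\cite{Hwang} has recently shown that it is
$\Pi^1_1$-conservative over $\RCA_0+\BS^0_2$.

The corresponding problem over $\RCA_0^*$ was taken up by
Ko{\l}odziejczyk, Kowalik, and Yokoyama~\cite{KKY}. For $n \geq 3$,
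they axiomatized the first-order part of $\RCA_0^*+\RT^n_2$, a key
step being that this theory proves
$\IS_\ell \rightarrow \BS_{\ell+1}$ for all $\ell \geq 1$. For pairs,
they gave an axiomatization in the presence of $\neg\IS_1$. Hwang's
theorem takes care of the case in which $\BS_2$ holds. What remains is
the region $\IS_1+\neg\BS_2$. It is shown in~\cite{KKY} that $\RT^2_2$
implies every first-order sentence that is provable both in $\BS_2$
and in $\RCA_0^*+\neg\IS^0_1$, and that some of these sentences do not
follow from $\IS_1$. It was left open whether $\RT^2_2$ is consistent
with this region at all, that is, whether
$\RCA_0^*+\RT^2_2+\IS_1$ proves $\BS_2$. Hirst's argument does not
answer this question, since it applies $\Sigma^0_1$-induction with a
homogeneous set as a parameter. We show that this use of induction
cannot be avoided.

\begin{thm}
\label{mainthm}
There is a model of $\WKL_0^*+\RT^2_2$ whose first-order part
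satisfies $\IS_1+\neg\BS_2$. In particular,
$\RCA_0^*+\RT^2_2+\IS_1 \nvdash \BS_2$.
\end{thm}

By Hirst's theorem, $\IS^0_1$ fails in any such model. So it also
follows that $\RCA_0^*+\neg\IS^0_1$ does not prove
$\IS_1 \rightarrow \BS_2$.

\bigskip

We phrase our argument in terms of reduction games. Hirschfeldt and
Jockusch~\cite{HJ} described an implication
$\Q \rightarrow \mathsf P$ by a game in which Player 2 tries to solve
an instance of $\mathsf P$ by posing instances of $\Q$ for Player 1 to
solve. Dzhafarov, Hirschfeldt, and Reitzes~\cite{DHR} used the
compactness theorem to show that, over a range of systems including
$\RCA_0^*$, a provable implication lets Player 2 win a version of this
game within a fixed number of moves. Thus Player 1 can refute
provability without ever winning. It is enough that, for each $m$, it
can hold out for $m$ moves.

In~\cite{DHR}, Player 1 opens by naming a model, and in our problem
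finding the model is the whole difficulty. We will instead play on
finite binary trees, and leave it to compactness to turn longer and
longer finite plays into a model. The resulting theorem applies to all
statements of the following kind, which were introduced by
Patey~\cite{Patey}.

\begin{defn}
A \emph{pattern} of size $r \geq n$ is a map
$p : [\{0,\ldots,r-1\}]^n \rightarrow k$. Let $W$ be a finite set of
patterns, and let $f$ be a $k$-coloring of the $n$-element subsets of
a linear order. A set $H$ \emph{avoids} $W$ for $f$ if there is no
$p \in W$ and $F \subseteq H$ such that the restriction of $f$ to
$[F]^n$ is order-isomorphic to $p$. The \emph{Ramsey-like} statement
$\RT^n_k(W)$ says that for each $f : [\mathbb N]^n \rightarrow k$,
some infinite set avoids $W$ for $f$.
\end{defn}

For instance, $\RT^n_{k,j}$ is obtained by forbidding the patterns of
size $n(j+1)$ that use more than $j$ colors, $\RT^n_k$ is the case
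$j=1$, and $\EM$ is obtained by forbidding two patterns of size $3$.

We define our games in Section~\ref{gamesec} and prove the compactness
theorem for them in Section~\ref{compsec}. In Section~\ref{winsec}, we
determine who wins. The outcome is a decidable criterion for a
Ramsey-like statement to imply $\IS_1 \rightarrow \BS_2$ over
$\RCA_0^*$, of which Theorem~\ref{mainthm} is a special case. In
Section~\ref{hppsec}, we show that $\RT^2_2$ has first-order
consequences in the region $\IS_1+\neg\BS_2$ that go beyond the lower
bound from~\cite{KKY}. We do not obtain a full axiomatization in that
region.

\bigskip

Several of our tools have precedents. Building a cut by repeatedly
shrinking a finite set is the indicator method of Kirby and
Paris~\cite{KP}. It has been applied to Ramsey-type principles over
$\RCA_0$ by Patey and Yokoyama~\cite{PY}, and cuts are likewise
central to work over $\RCA_0^*$ such as~\cite{FKK} and~\cite{KS}. The
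nested intervals in Theorem~\ref{cutthm} are essentially the usual
indicator for $\IS_1$. What is added here is a copy of a binary tree
inside them, which is so small that $\IS^0_1$ fails in the cut, yet
leaves Player 1 enough room to answer instances of $\RT^2_2$. The
closest first-order results that we know of are those of
Haken~\cite{Haken} and of Belanger, Chong, Wang, Wong, and
Yang~\cite{BCWWY}, which show that the implications
$\IS_\ell \rightarrow \BS_{\ell+1}$ do not all belong to the theory of
$\kappa$-like models. They do not concern expansions to models of
$\RCA_0^*+\RT^2_2$.

\section{Finite reduction games}
\label{gamesec}

Let $2^D$ be the set of binary strings of length $D$, ordered
lexicographically, and identified with the numbers less than $2^D$
when convenient. We write $\rho \preceq \sigma$ if $\sigma$ extends
$\rho$. The \emph{stem} of a nonempty $Y \subseteq 2^D$ is the longest
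string extended by all members of $Y$. If $Y$ has stem $\rho$ and more
than one element, then its \emph{halves} $Y^0$ and $Y^1$ consist of
its members extending $\rho 0$ and $\rho 1$, respectively.

To see where our game comes from, suppose that a computable function
$s : \mathbb N \rightarrow 2^D$ takes each value only boundedly often.
Such an $s$ refutes $\BS_2$. Player 1 tries to produce one by letting
the values of $s$ settle down bit by bit. It holds a set of strings
that are still candidates, and the stem of this set is the part that
has already settled. Player 2 can make the set shrink by applying
$\Q$, or can guess a value that will recur, in which case Player 1
must settle enough bits to refute the guess. With a view to
Section~\ref{hppsec}, we allow a guess to be a set of values.

\begin{defn}
Let $\Q$ be the statement $\RT^n_k(W)$, let $D \in \omega$, and let
$\mathcal H$ be a collection of subsets of $2^D$. The \emph{finite
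reduction game} $G_D(\Q \rightarrow \mathcal H)$ has the following
rules.
\begin{enumerate}[\rm (1)]
\item A \emph{position} is a nonempty subset of $2^D$. The initial
position is $2^D$.

\item A move from position $Y$ begins with Player 2 choosing either a
coloring $f : [Y]^n \rightarrow k$ or a \emph{guess}
$H \in \mathcal H$.

\item Player 1 answers with a nonempty $Y' \subseteq Y$, which is the
next position. An answer to $f$ must avoid $W$ for $f$. An answer to
$H$ must have a stem that no member of $H$ extends.

\item Player 2 wins as soon as Player 1 has no answer.
\end{enumerate}
When $\mathcal H$ consists of the singletons, we write $G_D(\Q)$ for
this game.
\end{defn}

Say that Player 1 \emph{survives $m$ moves} from a position if it has
a strategy that supplies answers for the next $m$ moves. If no
position is mentioned, we mean the initial one. By backward induction,
either Player 1 survives $m$ moves or Player 2 has a strategy that
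wins within $m$ moves.

To analyze the game, we will need to measure how much a position
branches.

\begin{defn}
The \emph{shape} of a singleton is $\bullet$. The shape of a larger
set $Y \subseteq 2^D$ is the pair $(S_0,S_1)$, where $S_i$ is the
shape of $Y^i$. Let $T_0=\bullet$ and $T_{d+1}=(T_d,T_d)$. The
\emph{rank} of a nonempty $Y$ is the largest $d$ such that $Y$ has a
subset of shape $T_d$.
\end{defn}

The shapes of $n$-element sets are the ordered binary trees with $n$
leaves, so their number is the Catalan number
$C_{n-1}=\frac1n\binom{2n-2}{n-1}$. The set $2^D$ has shape $T_D$. The
following facts are immediate by induction. If two sets have the same
shape, then the increasing bijection between them preserves the shapes
of subsets. A set of shape $T_d$ has subsets of every shape with at
most $d+1$ leaves.

\begin{defn}
A \emph{shape coloring} for $\RT^n_k(W)$ is a map $\chi$ from the
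shapes with $n$ leaves to $k$. It induces a $k$-coloring of $[2^D]^n$
for every $D$. We say that $\chi$ \emph{respects} $W$ if, for every
$D$, the set $2^D$ avoids $W$ for this coloring.
\end{defn}

If all patterns in $W$ have size at most $r$, then by the facts above
it is enough to check $D=r$. So it is decidable whether every shape
coloring respects $W$.

\section{Finite games and compactness}
\label{compsec}

For a proper cut $M$ in a model $N$ of arithmetic, let $\Cod(N/M)$ be
the collection of sets $X \cap M$ such that $X$ is a finite set in the
sense of $N$. We will use the result of Simpson and
Smith~\cite[Theorem 4.8]{SS} that if $N \vDash \mathsf{PA}$ and $M$ is
closed under exponentiation, then $(M,\Cod(N/M)) \vDash \WKL_0^*$.

The goal of this section is the following theorem.

\begin{thm}
\label{compthm}
Let $\Q$ be a Ramsey-like statement. Let
$\mathcal H_0,\mathcal H_1,\ldots$ be a computable sequence such that
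$\mathcal H_D$ is a collection of subsets of $2^D$ containing all
singletons. Suppose that for each $m$ there is a $D$ such that Player
1 survives $m$ moves of $G_D(\Q \rightarrow \mathcal H_D)$. Then there
are an elementary extension $N$ of the standard model, a proper cut
$M$ of $N$, and a $D \in M$ such that
\begin{enumerate}[\rm (1)]
\item $(M,\Cod(N/M)) \vDash \WKL_0^*+\neg\IS^0_1+\IS_1+\Q$, and

\item there is an $s : M \rightarrow 2^D$ that is
$\Delta_1$-definable in $M$ such that $s^{-1}(H)$ is bounded in $M$
for every $H$ that belongs to $\mathcal H_D$ in $N$.
\end{enumerate}
\end{thm}

In the situation of (2), the model $M$ satisfies
$\forall x<2^D\, \exists y\, \forall z>y\, (s(z) \neq x)$, but no one
bound on $y$ works for all $x$, since $s$ is total. So $\BS_2$ fails
in $M$. Taking the contrapositive, we get the analog for our games of
the compactness theorem of~\cite{DHR}.

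\begin{cor}
\label{boundcor}
If $\WKL_0^*+\neg\IS^0_1+\IS_1+\Q \vdash \BS_2$, then there is an $m$
such that, for every $D$, Player 2 has a strategy that wins $G_D(\Q)$
within $m$ moves.
\end{cor}

We will obtain Theorem~\ref{compthm} from the next result, which
converts a branch that is missing from a nonstandard finite tree into
a model of $\IS_1$.

\begin{thm}
\label{cutthm}
Let $N$ be an elementary extension of the standard model, and let
$D \in N$. Let $\rho_0 \preceq \rho_1 \preceq \cdots$ be an
$\omega$-sequence of strings in $N$ of length at most $D$, and suppose
that no element of $2^D$ in $N$ extends all of them. Then there are a
proper cut $M$ that contains $D$ and is closed under exponentiation,
an increasing map $b : 2^D \rightarrow N$ coded in $N$, and a function
$s : M \rightarrow 2^D$ that is $\Delta_1$-definable in $M$, such that
\begin{enumerate}[\rm (a)]
\item $M \vDash \IS_1$;

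\item for each $i$, we have $\rho_i \preceq s(z)$ for all sufficiently
large $z \in M$; and

\item if $Y \subseteq 2^D$ is coded in $N$ and contains an extension
of each $\rho_i$, then $b[Y] \cap M$ is unbounded in $M$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with some definitions carried out in $N$. A \emph{$0$-block}
is a singleton. An \emph{$(r+1)$-block} with least element $y$ is an
interval that is the union of $2y+2$ consecutive $r$-blocks. We call
these its \emph{children}, and number them $0,\ldots,2y+1$ from left
to right. For all $r$ and $y$, there is exactly one $r$-block with
least element $y$. The $1$-block starting at $y$ is $[y,3y+2)$, so if
$r \geq 2$ and $y \geq 1$, then the $r$-block starting at $y$ contains
$2^y$.

Fix an $a>2^D$, and let $B$ be the $D$-block starting at $a$. Each
$z \in B$ lies in a unique descending chain of blocks
$B=B_0,B_1,\ldots,B_D=\{z\}$, each a child of the one before. Let
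$s(z) \in 2^D$ be the string whose bit in position $t$ is the parity
of the number of $B_{t+1}$ as a child of $B_t$. For $z \notin B$, let
$s(z)=0^D$.

The string $s(z)$ is a primitive recursive function of $a$, $D$, and
$z$. Indeed, suppose we know the least elements and the numbers of the
blocks in the chain for $z$. To get the same data for $z+1$, we find
the last block in the chain that is not a rightmost child, add $1$ to
its number, set all later numbers to $0$, and record $z+1$ as the
least element of this block and all later ones. If there is no such
block, then $z+1$ has left $B$.

Next we choose blocks in which no new $\Sigma_1$ facts about small
numbers appear. If $e$ codes a $\Delta_0$ formula $\varphi(x,p,v)$
together with values for $x$ and $p$, then let $w(e)$ be the least $v$
satisfying this formula, if there is one. The partial function $w$ is
definable in $N$. A child of a block with least element $y$ is
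\emph{quiet} if it contains no $w(e)$ with $e<y$. At most $y$ children
fail to be quiet, and there are $y+1$ pairs of children with numbers
of the form $2i,2i+1$. So in one of these pairs, both children are
quiet.

Define a $(D-|\rho|)$-block $B(\rho)$ for each string $\rho$ of length
at most $D$ as follows. Let $B(\lambda)=B$ for the empty string
$\lambda$. Let $B(\rho0)$ and $B(\rho1)$ be the children of $B(\rho)$
with numbers $2i$ and $2i+1$, for the least $i$ such that both are
quiet. Let $b(\rho)=\min B(\rho)$. Then $b$ is increasing on $2^D$,
and
\begin{equation}
\label{label}
z \in B(\rho) \ \Longrightarrow\ \rho \preceq s(z).
\end{equation}

Now we step outside $N$, and let
\[
M=\{z \in N : z \leq b(\rho_i) \text{ for some } i \in \omega\}.
\]
The blocks $B(\rho_i)$ are nested intervals, so for each $i$,
\begin{equation}
\label{tail}
\{z \in M : z \geq b(\rho_i)\} \subseteq B(\rho_i).
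\end{equation}
In particular $M$ is bounded in $N$, and it contains $D$ because it
contains $a$.

The sequence $\rho_0,\rho_1,\ldots$ is not eventually constant, so
$D-|\rho_j|$ is nonstandard for every $j$. Given $i$, the string in
$2^D$ obtained by padding $\rho_i$ with $0$'s fails to extend some
$\rho_j$. Thus $\rho_i \preceq \rho$ and $\rho1 \preceq \rho_j$ for
some $\rho$. The block $B(\rho0)$ is an $r$-block with $r \geq 2$ that
lies between $b(\rho_i)$ and $b(\rho_j)$, so
$b(\rho_j)>2^{b(\rho_i)}$. Hence $M$ is a cut closed under
exponentiation. In particular, it satisfies $\Delta_0$-induction, and
$\Delta_0$ formulas are absolute between $M$ and $N$.

For (a), let $\varphi(x,p,v)$ be a standard $\Delta_0$ formula, and
let $c,p \in M$. Choose $i$ so that $b(\rho_i)$ exceeds the code of
$(\varphi,x,p)$ for all $x \leq c$, and choose $j$ so that $\rho_j$
properly extends $\rho_i$. Then $B(\rho_j)$ is contained in a quiet
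child of $B(\rho_i)$. By (\ref{tail}), for each $x \leq c$, the least
$v$ such that $\varphi(x,p,v)$ holds is either less than $b(\rho_j)$
or not in $M$, if it exists. So
\[
M \vDash \forall x \leq c\,
[\exists v\, \varphi(x,p,v) \leftrightarrow
\exists v<b(\rho_j)\, \varphi(x,p,v)].
\]
Thus induction up to $c$ for $\exists v\,\varphi$ reduces to
$\Delta_0$-induction, and $M \vDash \IS_1$.

It follows that the $\Sigma_1$ definition of the primitive recursive
function $s$, with parameters $a$ and $D$, defines a total function in
$M$. This function agrees with the one defined in $N$, since
$\Sigma_1$ formulas persist upward. So the restriction of $s$ to $M$
is $\Delta_1$-definable in $M$, and (b) follows from (\ref{label}) and
(\ref{tail}).

For (c), fix $i$, and let $x$ be the least element of $Y$ extending
$\rho_i$. There is a $j>i$ such that $x$ does not extend $\rho_j$.
Some element of $Y$ does extend $\rho_j$, and it must be greater than
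$x$. So at the first position where $x$ and $\rho_j$ differ, $x$ has a
$0$ and $\rho_j$ has a $1$. Hence $b(\rho_i) \leq b(x)<b(\rho_j)$, and
$b(x)$ is an element of $b[Y] \cap M$ that is at least $b(\rho_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compthm}]
Let $\Q$ be $\RT^n_k(W)$. By the compactness theorem, the standard
model has a countable proper elementary extension $N$. Fix a
nonstandard $m \in N$. By elementarity, there is a $D \in N$ such
that, in $N$, Player 1 survives $m$ moves of
$G_D(\Q \rightarrow \mathcal H_D)$. Call a position \emph{safe} if, in
$N$, Player 1 survives $l$ moves from it for some nonstandard $l$. The
initial position is safe, and at a safe position, every choice by
Player 2 has a safe answer.

List in order type $\omega$ all the colorings
$f : [2^D]^n \rightarrow k$ in $N$ and all the members of
$\mathcal H_D$ in $N$. Have Player 2 play these in turn, restricting
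each coloring to the current position, and have Player 1 give safe
answers. Let $2^D=Y_0 \supseteq Y_1 \supseteq \cdots$ be the resulting
positions, and let $\rho_i$ be the stem of $Y_i$. Then
$\rho_0 \preceq \rho_1 \preceq \cdots$. Each singleton is guessed at
some point, so no element of $2^D$ in $N$ extends every $\rho_i$. Let
$M$, $b$, and $s$ be given by Theorem~\ref{cutthm}.

Then $(M,\Cod(N/M)) \vDash \WKL_0^*+\IS_1$. Each $Y_j$ contains an
extension of each $\rho_i$, so by (c), each of the sets
$A_j=b[Y_j] \cap M$ is unbounded. They all belong to $\Cod(N/M)$. The
$\Sigma^0_1$ formula saying that $A_0$ has at least $x$ elements holds
of $0$ and is preserved by successor, but fails of $2^D+1 \in M$. So
$\IS^0_1$ fails.

To verify $\Q$, let $g : [M]^n \rightarrow k$ be in $\Cod(N/M)$. From
a code for $g$, we get an $f : [2^D]^n \rightarrow k$ in $N$ such that
$f(u)=g(b[u])$ whenever $b[u] \subseteq M$. Player 1's answer $Y_j$ to
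$f$ avoids $W$ for $f$. Since $b$ is increasing, $A_j$ avoids $W$ for
$g$. This proves (1).

For (2), let $H \in \mathcal H_D$, and let $Y_i$ be Player 1's answer
to $H$. No member of $H$ extends $\rho_i$, so by (b) we have
$s(z) \notin H$ for all sufficiently large $z \in M$.
\end{proof}

\section{Winning strategies}
\label{winsec}

We can now say exactly which Ramsey-like statements convert induction
into bounding.

\begin{thm}
\label{classthm}
Let $\Q$ be the Ramsey-like statement $\RT^n_k(W)$. The following are
equivalent.
\begin{enumerate}[\rm (1)]
\item $\RCA_0^*+\Q \vdash \IS_\ell \rightarrow \BS_{\ell+1}$ for every
$\ell \geq 1$.

\item $\RCA_0^*+\Q \vdash \IS_1 \rightarrow \BS_2$.

\item $\WKL_0^*+\neg\IS^0_1+\Q \vdash \IS_1 \rightarrow \BS_2$.

\item There is an $m$ such that, for every $D$, Player 2 has a
strategy that wins $G_D(\Q)$ within $m$ moves.

\item Some shape coloring does not respect $W$.
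\end{enumerate}
In particular, it is decidable from $n$, $k$, and $W$ whether these
conditions hold.
\end{thm}

All pairs have the same shape, so every shape coloring for $\RT^2_2$
is constant. Thus (5) fails for $\RT^2_2$, hence so does (3), and
Theorem~\ref{mainthm} follows. Triples have two shapes, which is why
$\RT^3_2$ behaves differently. More generally, a shape coloring
respects the patterns defining $\RT^n_{k,j}$ exactly when it takes at
most $j$ values, so we have the following.

\begin{cor}
Let $k>j \geq 1$. Then
$\RCA_0^*+\RT^n_{k,j} \vdash \IS_1 \rightarrow \BS_2$ if and only if
$j<C_{n-1}$.
\end{cor}

The Catalan numbers also govern cone avoidance for these principles,
as shown by Cholak and Patey~\cite{CP}. Patey~\cite{Patey} extended
that analysis to all Ramsey-like statements.

Player 1's strategy will come from the Ramsey property of finite
binary trees. This property is well known (see Milliken~\cite{Milliken}
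and Bodirsky and Piguet~\cite{BP}), but we include a proof of the form
we need.

\begin{lem}
\label{ramseylem}
For all $n$, $k$, and $d$, there is an $R$ with the following
property. If $Y$ has rank at least $R$ and
$f : [Y]^n \rightarrow k$, then there is a $Y' \subseteq Y$ of rank at
least $d$ such that for $u \in [Y']^n$, the color $f(u)$ depends only
on the shape of $u$.
\end{lem}

\begin{proof}
Call a set of shape $S$ a \emph{copy} of $S$. There are finitely many
shapes with $n$ leaves, and we can treat them one after another. So it
is enough to find, for each shape $S$ and all $k$ and $d$, a number
$R_S(k,d)$ such that every $k$-coloring of the copies of $S$ in a set
of rank at least $R_S(k,d)$ is constant on the copies inside some
subset of rank at least $d$. We use induction on $S$.

For $S=\bullet$, we show by induction on $k$ that $kd$ works. The case
$k=1$ is clear. A copy of $T_{kd}$ is the union of $2^d$ many copies
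of $T_{(k-1)d}$, and choosing one point from each of these yields a
copy of $T_d$. If we can choose all these points to have color $0$,
then we are done. Otherwise, one of the copies of $T_{(k-1)d}$ uses
only $k-1$ colors.

Now let $S=(S_0,S_1)$, and fix $k$. Given $t$, let
\[
p=R_{S_1}(k,t), \qquad K=k^{2^{2^p}}, \qquad
t^*=\max\{p,R_{S_0}(K,t)\}.
\]
We claim that if $Y$ is a copy of $T_{t^*+1}$ and $f$ is a
$k$-coloring of the copies of $S$ in $Y$, then there are
$Z_0 \subseteq Y^0$ and $Z_1 \subseteq Y^1$ of rank at least $t$ such
that $f$ is constant on those copies of $S$ in $Z_0 \cup Z_1$ that
meet both $Z_0$ and $Z_1$. These copies are the sets $u_0 \cup u_1$
such that each $u_i \subseteq Z_i$ is a copy of $S_i$. Fix a copy
$P \subseteq Y^1$ of $T_p$. Color each copy $u_0 \subseteq Y^0$ of
$S_0$ by the function $u_1 \mapsto f(u_0 \cup u_1)$ on the copies of
$S_1$ in $P$. There are at most $K$ such functions, so this coloring
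is constant on some $Z_0 \subseteq Y^0$ of rank at least $t$. Its
constant value is in turn constant on some $Z_1 \subseteq P$ of rank
at least $t$. This proves the claim.

Finally, we show by induction on $d_0+\cdots+d_{k-1}$ that every
$k$-coloring of the copies of $S$ in a set of large enough rank admits
an $i<k$ and a copy of $T_{d_i}$ in which all copies of $S$ have color
$i$. If some $d_i$ is $0$, then a singleton will do. Otherwise, let
rank $t$ be large enough for each of the $k$ tuples obtained by
lowering one entry of $(d_0,\ldots,d_{k-1})$ by $1$. In a set of rank
at least $t^*+1$, the claim gives us $Z_0$, $Z_1$, and a color $i$.
Apply the induction hypothesis to $Z_0$ and to $Z_1$, with $d_i$
lowered. If either application yields a color other than $i$, then we
are done. If not, we get two copies of $T_{d_i-1}$ with color $i$, and
their union is a copy of $T_{d_i}$ with color $i$. Taking every $d_i$
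to be $d$ gives $R_S(k,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classthm}]
Clearly (1) implies (2) and (2) implies (3). That (3) implies (4) is
Corollary~\ref{boundcor}.

To show that (4) implies (5), suppose that every shape coloring
respects $W$. Let $d_0=0$, and let $d_{m+1}$ be the maximum of $d_m+1$
and the number $R$ given by Lemma~\ref{ramseylem} for $n$, $k$, and
$d_m$. We claim that Player 1 survives $m$ moves from any position of
rank at least $d_m$. Let $Y$ have rank at least $d_{m+1}$. If Player 2
plays a coloring, then the lemma gives a subset of rank at least $d_m$
on which this coloring is induced by a shape coloring. This subset
avoids $W$, so it is a legal answer. If Player 2 guesses $\{x\}$, then
take a copy of $T_{d_m+1}$ in $Y$. Its halves have rank $d_m$ and
incomparable stems, so one of them is a legal answer. The claim
follows by induction. Thus Player 1 survives $m$ moves of
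$G_{d_m}(\Q)$ for every $m$, and (4) fails.

It remains to show that (5) implies (1). We follow the outline of the
argument for $\RT^3_2$ in~\cite{KKY}. As in~\cite{CP}
and~\cite{Patey}, the coloring will record how the approximations to a
c.e.\ set branch. Let $\chi$ be a shape coloring that does not respect
$W$. Then there is a standard $d$ such that no set of shape $T_d$
avoids $W$ for the coloring induced by $\chi$.

Let $(M,\mathcal X) \vDash \RCA_0^*+\Q+\IS_\ell$. We show by induction
on $j \leq \ell$ that every $\Sigma_j$-definable subset of $M$ is in
$\mathcal X$. This is enough, because then every $\Pi_\ell$-definable
relation is in $\mathcal X$, so $\BS^0_1$ gives $\mathsf B\Pi_\ell$,
which is equivalent to $\BS_{\ell+1}$. The case $j=0$ is clear. So let
$j<\ell$, and let $Z=\{e : \exists v\, \pi(e,v)\}$, where $\pi$ is
$\Pi_j$ and hence defines a relation in $\mathcal X$.

For $y \in M$, let $\sigma_y$ be the characteristic sequence of the
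finite set
\[
\{2e : e<y \,\wedge\, \exists v<y\, \pi(e,v)\} \cup \{2e+1 : e<y\}.
\]
These sets strictly increase with $y$, so the $\sigma_y$ strictly
increase lexicographically. Let $\zeta$ be the characteristic sequence
of their union. Since $\IS_{j+1}$ proves strong
$\Sigma_{j+1}$-collection, for each $e \in M$ we have
$\sigma_y \upharpoonright e=\zeta \upharpoonright e$ for all
sufficiently large $y$. In particular, each
$\zeta \upharpoonright e$ is a string in $M$. It suffices to show that
$\zeta$ is $\Delta^0_1$-definable in $(M,\mathcal X)$.

Shapes make sense for finite sets of the sequences $\sigma_y$, since
we can truncate them to a common length at which they are distinct.
Color $u \in [M]^n$ by applying $\chi$ to the shape of
$\{\sigma_y : y \in u\}$. This coloring is in $\mathcal X$, so by $\Q$
there is an unbounded $H \in \mathcal X$ that avoids $W$ for it. Then
$\{\sigma_y : y \in H\}$ has no subset of shape $T_d$.

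For a string $\rho \in M$, let $r(\rho)$ be the largest $r<d$ such
that $\{\sigma_y : y \in H \wedge \rho \preceq \sigma_y\}$ has a
subset of shape $T_r$, with $r(\rho)=-1$ if this set is empty. As $H$
is unbounded, $r(\zeta \upharpoonright e) \geq 0$ for all $e \in M$.
These values are standard, so we can choose an $e_0$ for which
$r_0=r(\zeta \upharpoonright e_0)$ is least. Then
$r(\zeta \upharpoonright e)=r_0$ for all $e \geq e_0$.

Suppose that $\rho$ extends $\zeta \upharpoonright e_0$ and
$r(\rho) \geq r_0$. If $\rho$ were not an initial segment of $\zeta$,
then $\rho$ and $\zeta \upharpoonright |\rho|$ would be incomparable.
A copy of $T_{r_0}$ above each of them would then form a copy of
$T_{r_0+1}$ above $\zeta \upharpoonright e_0$, which is impossible. So
the initial segments of $\zeta$ of length at least $e_0$ are exactly
the extensions $\rho$ of $\zeta \upharpoonright e_0$ with
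$r(\rho) \geq r_0$. This is a $\Sigma^0_1$ condition on $\rho$, so
$\zeta$ is $\Delta^0_1$-definable, and $Z \in \mathcal X$.
\end{proof}

\begin{rem}
When Player 2 can win within a bounded number of moves, it needs only
one use of $\Q$ to do so. It opens with the coloring induced by a
$\chi$ as in (5), which forces the rank below the number $d$ in the
proof above. From then on, it guesses the member of the current
position reached by always passing to a half of maximal rank. Any
answer lies in one of the halves passed over along the way, and so has
smaller rank.
\end{rem}

\section{A Ramsey-type version of $\Sigma_2$-bounding}
\label{hppsec}

Over $\RCA_0^*$, the scheme $\BS_2$ implies the pigeonhole principle
saying that every computable function with bounded range takes some
value unboundedly often. The model in Theorem~\ref{mainthm} refutes
this principle. In this section, we show that $\RT^2_2$ nevertheless
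retains a part of it, in which the single value is replaced by a
homogeneous set of values.

\begin{defn}
$\HPP$ (the \emph{homogeneous pigeonhole principle}): For every $a$,
every total $\Sigma_1$-definable function $s : \mathbb N \rightarrow a$,
and every $c : [a]^2 \rightarrow 2$, there is a finite
$H \subseteq a$ such that $H$ is homogeneous for $c$ and $s^{-1}(H)$
is unbounded.
\end{defn}

Using a universal $\Sigma_1$ formula, we can write $\HPP$ as a single
$\Pi_4$ sentence of first-order arithmetic. It follows from $\BS_2$,
as singletons are homogeneous.

\begin{prop}
\label{hppprop}
$\RCA_0^*+\RT^2_2 \vdash \HPP$.
\end{prop}

\begin{proof}
Let $s$ and $c$ be given. By $\Delta^0_1$-comprehension, $s$ exists as
a set. Give a pair $y<z$ the color $2$ if $s(y)=s(z)$, and the color
$c(\{s(y),s(z)\})$ otherwise. Since $\RT^2_2$ implies $\RT^2_3$ over
$\RCA_0^*$ (see~\cite{KKY}), there is an unbounded homogeneous set
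$G$. For each $y$, the finite set $H_y=s[G \cap [0,y]]$ is then
homogeneous for $c$.

It suffices to find a finite homogeneous $H \subseteq a$ containing
$s[G]$. Suppose there is none. Then for each homogeneous
$H \subseteq a$ there is a $y \in G$ with $s(y) \notin H$. The codes
of these sets $H$ are bounded, so by $\BS^0_1$ there is a common bound
$y^*$ on such witnesses $y$. But $H_{y^*}$ has no witness below that
bound, which is a contradiction.
\end{proof}

In contrast, the Erd\H{o}s--Moser principle does not suffice for
$\HPP$. To show this, we enlarge Player 2's stock of guesses.

\begin{thm}
\label{emthm}
$\WKL_0^*+\neg\IS^0_1+\IS_1+\EM \nvdash \HPP$.
\end{thm}

\begin{proof}
For distinct $x,y \in 2^D$, let $c_D(\{x,y\})$ be the parity of the
length of the stem of $\{x,y\}$. Let $\mathcal H_D$ consist of the
subsets of $2^D$ that are homogeneous for $c_D$. By
Theorem~\ref{compthm}, it is enough to show that for each $m$, Player
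1 survives $m$ moves of $G_D(\EM \rightarrow \mathcal H_D)$ for some
$D$. Indeed, $s$ and $c_D$ then refute $\HPP$ in the model given by
that theorem.

Say that singletons are \emph{$0$-alternating}, and that $Y$ is
\emph{$(r+1)$-alternating} if both of its halves are $r$-alternating
and the length of its stem is congruent to $r$ modulo $2$. Say that a
set is \emph{$r$-rich} if it has an $r$-alternating subset. An
$(r+1)$-rich set is $r$-rich, and $2^{r+1}$ is $r$-rich. We need three
facts.

First, if $r$ is even, then every $k$-coloring of the points of a
$kr$-rich set is constant on an $r$-rich subset. The proof is the same
as that of the case $S=\bullet$ of Lemma~\ref{ramseylem}. A
$kr$-alternating set is the union of $2^r$ many $(k-1)r$-alternating
sets, and because $(k-1)r$ is even, choosing one point from each of
these yields an $r$-alternating set.

Second, for each $r$ there is an $R(r)$ such that for every
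$2$-coloring $f$ of the pairs from an $R(r)$-rich set, there is an
$r$-alternating subset on which $f(x,y)$ depends only on the stem of
$\{x,y\}$. For $r=0$ there is nothing to prove. Suppose that $R$ works
for $r$. We may assume that $R$ is even. Let $K=2^{2^{2R}}$, let
$t \geq KR$ be congruent to $r$ modulo $2$, and let $f$ color the
pairs from a $(t+1)$-alternating set $Y$. Fix a $2R$-alternating
$P \subseteq Y^1$, and color each $x \in Y^0$ by the function
$y \mapsto f(x,y)$ on $P$. There are $K$ such functions. Two uses of
the first fact give $R$-rich sets $Z_0 \subseteq Y^0$ and
$Z_1 \subseteq P$ such that $f$ is constant on $Z_0 \times Z_1$. Apply
the induction hypothesis inside each of $Z_0$ and $Z_1$. The union of
the two resulting sets has the same stem as $Y$, so it is
$(r+1)$-alternating, and has the required property.

A set given by the second fact is transitive for $f$, since for
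$x<y<z$, the stem of $\{x,z\}$ is the stem of either $\{x,y\}$ or
$\{y,z\}$.

Third, if $Y$ is $(r+2)$-alternating and $H \in \mathcal H_D$, then
one of the four halves of the halves of $Y$ has a stem that no member
of $H$ extends. Otherwise $H$ would contain a pair whose stem is that
of $Y$ and a pair whose stem is that of $Y^0$, and these stems have
lengths of opposite parity.

Now let $r_0=0$ and $r_{m+1}=\max\{r_m+2,R(r_m)\}$. At an
$r_{m+1}$-rich position, Player 1 has an $r_m$-rich answer to every
coloring by the second fact, and to every guess by the third. So it
survives $m$ moves when $D=r_m+1$.
\end{proof}

\begin{cor}
\label{stagescor}
Over $\IS_1$, the sentence $\HPP$ is unprovable and is strictly weaker
than $\BS_2$. It is a consequence of $\RCA_0^*+\RT^2_2$, but not of
$\IS_1$ together with the first-order consequences of
$\RCA_0^*+\neg\IS^0_1+\EM$.
\end{cor}

\begin{proof}
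By Proposition~\ref{hppprop}, the model in Theorem~\ref{mainthm}
satisfies $\IS_1+\HPP+\neg\BS_2$. The rest follows from that
proposition and Theorem~\ref{emthm}.
\end{proof}

Thus, even over $\IS_1$, the sentences provable both in $\BS_2$ and in
$\RCA_0^*+\neg\IS^0_1$ do not exhaust the first-order part of
$\RCA_0^*+\RT^2_2$. The corollary also marks a difference between the
two base theories. Over $\RCA_0$, the principle $\EM$ implies
$\BS^0_2$, as shown by Kreuzer~\cite{Kreuzer}, so by Hwang's theorem,
$\EM$ and $\RT^2_2$ have the same first-order consequences. Over
$\RCA_0^*+\IS_1$, they do not.

For $n \geq 3$, the first-order part of $\RCA_0^*+\RT^n_2$ is not
finitely axiomatizable~\cite{KKY}. We do not know whether the same is
true for pairs.

\begin{q}
Is the first-order part of $\RCA_0^*+\RT^2_2$ finitely axiomatizable?
Do all of its $\Pi_4$ sentences follow from $\BS_1+\exp+\HPP$?
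\end{q}

\begin{thebibliography}{99}

\bibitem{BCWWY} D. Belanger, C. T. Chong, W. Wang, T. L. Wong, and
Y. Yang, Where pigeonhole principles meet K\"onig lemmas,
\emph{Trans. Amer. Math. Soc.} 374 (2021).

\bibitem{BP} M. Bodirsky and D. Piguet, Finite trees are Ramsey under
topological embeddings, preprint, 2010.

\bibitem{CP} P. Cholak and L. Patey, Thin set theorems and cone
avoidance, \emph{Trans. Amer. Math. Soc.} 373 (2020), 2743--2773.

\bibitem{DHR} D. D. Dzhafarov, D. R. Hirschfeldt, and S. C. Reitzes,
Reduction games, provability, and compactness, \emph{J. Math. Log.} 22
(2022).

\bibitem{FKK} M. Fiori-Carones, L. A. Ko{\l}odziejczyk, and
K. W. Kowalik, Weaker cousins of Ramsey's theorem over a weak base
theory, \emph{Ann. Pure Appl. Logic} 172 (2021), arXiv:2105.11190.

\bibitem{HP} P. H\'ajek and P. Pudl\'ak, \emph{Metamathematics of
First-Order Arithmetic}, Springer, 1993.

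\bibitem{Haken} I. R. Haken, \emph{Randomizing Reals and the
First-Order Consequences of Randoms}, PhD thesis, University of
California, Berkeley, 2014.

\bibitem{HJ} D. R. Hirschfeldt and C. G. Jockusch, Jr., On notions of
computability-theoretic reduction between $\Pi^1_2$ principles,
\emph{J. Math. Log.} 16 (2016).

\bibitem{Hirst} J. L. Hirst, \emph{Combinatorics in Subsystems of
Second Order Arithmetic}, PhD thesis, Pennsylvania State University,
1987.

\bibitem{Hwang} Hwang, proof of the $\Pi^1_1$-conservativity of
$\RT^2_2$ over $\RCA_0+\BS^0_2$, 2026, as reported in Section 1.1 of
L. Patey, The first-order part of the Ordered Variable Word theorem,
arXiv:2610.27643.

\bibitem{KP} L. A. S. Kirby and J. B. Paris, Initial segments of
models of Peano's axioms, in \emph{Set Theory and Hierarchy Theory V},
Lecture Notes in Math. 619, Springer, 1977, 211--226.

\bibitem{KKY} L. A. Ko{\l}odziejczyk, K. W. Kowalik, and K. Yokoyama,
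How strong is Ramsey's theorem if infinity can be weak?,
\emph{J. Symb. Log.} 88 (2023), arXiv:2011.02550.

\bibitem{KS} L. A. Ko{\l}odziejczyk and M. Sun, The cohesive and
stable Ramsey theorems and proof size over a weak base theory,
arXiv:2604.01808.

\bibitem{Kreuzer} A. P. Kreuzer, Primitive recursion and the chain
antichain principle, \emph{Notre Dame J. Form. Log.} 53 (2012),
245--265.

\bibitem{Milliken} K. R. Milliken, A Ramsey theorem for trees,
\emph{J. Combin. Theory Ser. A} 26 (1979), 215--237.

\bibitem{Patey} L. Patey, Ramsey-like theorems and moduli of
computation, \emph{J. Symb. Log.} 87 (2022), 72--108.

\bibitem{PY} L. Patey and K. Yokoyama, The proof-theoretic strength of
Ramsey's theorem for pairs and two colors, \emph{Adv. Math.} 330
(2018), 1034--1070.

\bibitem{Simpson} S. G. Simpson, \emph{Subsystems of Second Order
Arithmetic}, second edition, Cambridge University Press, 2009.

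\bibitem{SS} S. G. Simpson and R. L. Smith, Factorization of
polynomials and $\Sigma^0_1$ induction, \emph{Ann. Pure Appl. Logic}
31 (1986), 289--306.

\end{thebibliography}

\end{document}
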